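\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\HH}{\mathscr H}
\newcommand{\CC}{\mathscr C}
\newcommand{\UU}{\mathscr U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\bG}{\mathbf G}
\newcommand{\KK}{\mathbb K}
\newcommand{\VV}{\mathbb V}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{The Optimal Rate in the Adiabatic Klein--Gordon Approximation of the Renormalized Nelson Model}
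\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the massless renormalized Nelson model in the limit $\ve\to0$ in which a quantum particle is coupled to a slow, almost classical field. Brooks and Mitrouskas showed that, for times of order $\ve^{-2}$, the state is described in norm by the adiabatic Klein--Gordon (aKG) equation and a quasi-free fluctuation dynamics, with an error $\mathcal O(\ve^{1/10}\ln\frac1\ve)$. We prove that this error is exactly of order $\ve$. The upper bound holds for every square integrable initial field that binds the particle, whether or not its energy is finite, and on every compact part of the lifespan of the aKG solution. The lower bound holds for each such field and at each nonzero time. We also identify the leading term of the error and show that no $\ve$-independent corrector can improve the rate. The proof is based on an approximate solution that satisfies an interior-boundary condition exactly.
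\end{abstract}

\tableofcontents

\section{Introduction}

In the Nelson model \cite{Nel}, a nonrelativistic particle emits and absorbs scalar bosons. The coupling is too singular to define a Hamiltonian directly, and a divergent self-energy has to be subtracted. We are interested in states with about $\ve^{-2}$ bosons and in a coupling of strength $\ve\ll1$. The field is then nearly classical, and it moves more slowly than the particle by a factor $\ve^2$.

Brooks and Mitrouskas \cite{BM} found the effective description of this regime. The particle stays in the ground state of the potential created by the field, the field solves the adiabatic Klein--Gordon (aKG) equation, and its quantum fluctuations follow a renormalized quadratic Hamiltonian. For initial fields of finite energy they proved a norm approximation with error $C\ve^{1/10}\ln\frac1\ve$, up to times $T\ve^{-2}$ for some $T>0$ that depends on the initial field.

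In this paper we determine the true size of the error. We show that it is at most $C\ve$, without any condition on the energy and as long as the aKG solution exists. We then show that it is at least $c\ve$, for every admissible initial field and at every nonzero macroscopic time. The lower bound rests on an expansion of the state to first order in $\ve$.

We begin by introducing the microscopic model and the two effective dynamics. The latter have to be extended to fields of infinite energy.

\subsection{The renormalized Nelson Hamiltonian}

Let $\mathcal F$ be the bosonic Fock space over $L^2(\mathbb R^3_k)$, with vacuum $\Omega$ and number operator $N$, and let $\HH=L^2(\mathbb R^3_x)\otimes\mathcal F$. We write
\[
p=-i\nabla_x,\qquad \omega(k)=|k|,\qquad H_f=\mathrm d\Gamma(\omega),\qquad \cN=N+1,\qquad \cD=\bigcap_{n\ge0}D(\cN^n)\subset\mathcal F .
\]
The field and Weyl operators are $\phi(f)=a^*(f)+a(f)$ and $W(f)=e^{a^*(f)-a(f)}$. For $\Lambda\ge2$ and $t\in\mathbb R$ set
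\begin{equation}
\bG_{\Lambda,t}(x,k)=e^{it\omega(k)}e^{-ikx}\,\omega(k)^{-1/2}\,\one_{|k|\le\Lambda},\qquad E_\Lambda=4\pi\ln\Lambda .
\end{equation}
For finite $\Lambda$, the operator $H^\ve_\Lambda=p^2+\ve\phi(\bG_{\Lambda,0})+\ve^2H_f$ is self-adjoint on $D(p^2+H_f)$. The following result of \cite{Nel,GW}, stated in the form of \cite[Proposition 1.1]{BM}, is all that we use about the removal of the cutoff.

\begin{proposition}\label{prop:nelson}
For each $\ve>0$ there is a self-adjoint operator $H^\ve$ on $\HH$ such that $e^{-it(H_\Lambda^\ve+\ve^2E_\Lambda)}\to e^{-itH^\ve}$ strongly as $\Lambda\to\infty$, for all $t\in\mathbb R$.
\end{proposition}

\subsection{The adiabatic Klein--Gordon equation}

For $\varphi\in L^2(\mathbb R^3_k)$ and $\psi\in H^1(\mathbb R^3_x)$ define
\[
V_\varphi(x)=2\Re\int e^{ikx}\omega(k)^{-1/2}\varphi(k)\dd k,\qquad h_\varphi=p^2+V_\varphi,\qquad \sigma(\psi)=\omega^{-1/2}\,\widehat{|\psi|^2},
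\]
where $\widehat w(k)=\int e^{-ikx}w(x)\dd x$. The embedding $\dot H^{1/2}\subset L^3$ and its dual give
\begin{equation}\label{eq:sobolev}
\|V_\varphi\|_{L^3}\le C\|\varphi\|_{L^2},\qquad \|\omega^{-1/2}\widehat w\|_{L^2}\le C\|w\|_{L^{3/2}} .
\end{equation}
Hence $h_\varphi$ is self-adjoint on $H^2$, with essential spectrum $[0,\infty)$. Let $e(\varphi)$ be the bottom of its spectrum. If $e(\varphi)<0$, it is a simple eigenvalue with a normalized eigenfunction $\psi_\varphi>0$, at distance $\triangle(\varphi)>0$ from the rest of the spectrum. The aKG equation is
\begin{equation}\label{eq:aKG}\tag{aKG}
i\partial_t\varphi_t=\omega\varphi_t+\sigma(\psi_{\varphi_t}).
\end{equation}
By a solution we mean a continuous curve in $L^2$ with $e(\varphi_t)<0$ that satisfies the equation in Duhamel form.

\begin{proposition}\label{prop:aKG}
Let $\varphi_0\in L^2$ with $e(\varphi_0)<0$. Then \eqref{eq:aKG} has a unique maximal solution, defined on an open interval $I\ni0$, and $t\mapsto\triangle(\varphi_t)$ is continuous. At a finite endpoint of $I$ one has $e(\varphi_t)\to0$.
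\end{proposition}

Along this solution we abbreviate $h_t=h_{\varphi_t}$, $e_t=e(\varphi_t)$, $\psi_t=\psi_{\varphi_t}$ and
\[
P_t=|\psi_t\rangle\langle\psi_t|,\qquad Q_t=1-P_t,\qquad R_t=Q_t(h_t-e_t)^{-1}Q_t,\qquad \sigma_t=e^{it\omega}\sigma(\psi_t).
\]
For a compact interval $J\subset I$ containing $0$, our upper bounds depend on the solution only through the finite number
\begin{equation}
m_J=\sup_{t\in J}\Big(\big\|\min(1,\omega)^{1/2}\varphi_t\big\|_{L^2}+\triangle(\varphi_t)^{-1}\Big).
\end{equation}

\subsection{The renormalized quantum fluctuations}

We describe the fluctuations in the interaction picture with respect to $H_f$. The centered coupling
\[
F_\Lambda(t)=\phi(\bG_{\Lambda,t})-\phi(\one_{|k|\le\Lambda}\sigma_t)
\]
satisfies $P_tF_\Lambda(t)P_t=0$. Perturbation theory of second and third order in $F_\Lambda$ leads to the following operators on $\mathcal F$, where the brackets are inner products in the particle variable only:
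\begin{equation}
\KK^{(2)}_\Lambda(t)=E_\Lambda-\big\langle\psi_t,F_\Lambda R_tF_\Lambda\psi_t\big\rangle,\qquad
\KK^{(3)}_\Lambda(t)=\big\langle\psi_t,F_\Lambda R_tF_\Lambda R_tF_\Lambda\psi_t\big\rangle .
\end{equation}

\begin{proposition}\label{prop:bog}
Let $\varphi_0\in L^2$ with $e(\varphi_0)<0$, and let $\eta\in\cD$.
\begin{itemize}
\item[(i)] For $j\in\{2,3\}$ and $t\in I$, the limit $\KK^{(j)}_\infty(t)\eta=\lim_{\Lambda\to\infty}\KK^{(j)}_\Lambda(t)\eta$ exists in $\cD$. The vectors $R_tF_\Lambda(t)\,\psi_t\otimes\eta$ converge in $\HH$.
\item[(ii)] For $\Lambda\in[2,\infty]$, the equation $i\partial_t\eta_t=\KK^{(2)}_\Lambda(t)\eta_t$ with $\eta_0=\eta$ has a unique solution $\eta_t=\VV_\Lambda(t)\eta$ in $C^1(I;\cD)$. The maps $\VV_\Lambda(t)$ extend to unitaries that are strongly continuous in $(t,\Lambda)\in I\times[2,\infty]$. For $t\in J$ and $n\ge0$,
\begin{equation}\label{eq:moments}
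\|\cN^n\VV_\Lambda(t)\eta\|\le e^{C|t|}\|\cN^n\eta\|,\qquad C=C(n,m_J).
\end{equation}
\end{itemize}
\end{proposition}

We drop the index $\Lambda=\infty$ and set $\mathbb U(t)=e^{-itH_f}\VV(t)$. For finite $\Lambda$, the generator of $e^{-itH_f}\VV_\Lambda(t)$ is
\[
H_f-\big\langle\psi_t,\phi(\bG_{\Lambda,0})R_t\phi(\bG_{\Lambda,0})\psi_t\big\rangle+E_\Lambda .
\]
Thus $\mathbb U(t)$ is the renormalized Bogoliubov--Nelson evolution of \cite[Proposition 1.4]{BM} whenever the latter is defined.

\section{Main results}

From now on, $\varphi_0$ is any element of $L^2(\mathbb R^3)$ with $e(\varphi_0)<0$. Square integrability is needed for the coherent state $W(\ve^{-1}\varphi_0)\Omega$ to exist, and the inequality says that the particle has an isolated ground state. We use the phase
\begin{equation}
\mu(t)=\int_0^t\Big(e_s-\Re\big\langle\varphi_s,\sigma(\psi_s)\big\rangle\Big)\dd s .
\end{equation}
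By \eqref{eq:aKG}, it equals the phase in \cite[Theorem 2.1]{BM} when $\omega^{1/2}\varphi_0\in L^2$.

\subsection{Norm approximation}

\begin{theorem}\label{thm:upper}
Let $J\subset I$ be a compact interval containing $0$. There is a constant $C$, depending only on $m_J$, such that
\begin{multline}\label{eq:main}
\Big\|e^{-i\ve^{-2}tH^\ve+i\ve^{-2}\mu(t)}\big(\psi_0\otimes W(\ve^{-1}\varphi_0)\eta\big)-\psi_t\otimes W(\ve^{-1}\varphi_t)\,\mathbb U(t)\eta\Big\|\\
\le C\,\ve\,e^{C|t|}\,\|\cN^{3/2}\eta\|
\end{multline}
for all $t\in J$, $\ve\in(0,1]$ and $\eta\in D(N^{3/2})$.
\end{theorem}

For $\eta=\Omega$, the left side is the quantity estimated in \cite[Theorem 2.1]{BM}. Taking the partial trace over $\mathcal F$, we see in this case that the reduced density of the particle differs from $P_t$ by at most $2C\ve e^{C|t|}$ in trace norm. For fields of finite energy one can say more about the range of times.

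\begin{corollary}\label{cor:long}
Assume in addition that $\omega^{1/2}\varphi_0\in L^2$.
\begin{itemize}
\item[(i)] If $e(\varphi_0)+\|\omega^{1/2}\varphi_0\|_{L^2}^2<0$, then $I=\mathbb R$. Hence \eqref{eq:main} holds on every bounded interval.
\item[(ii)] If $I=\mathbb R$ and $\inf_t\triangle(\varphi_t)>0$, then \eqref{eq:main} holds for all $t\in\mathbb R$ with one constant $C$. For $0<\gamma<1$, the error is then $\mathcal O(\ve^{1-\gamma})$ up to $|t|=\gamma C^{-1}\ln\frac1\ve$.
\end{itemize}
\end{corollary}

According to \cite[Lemma 1.3]{BM}, the hypothesis of (ii) is satisfied near the minimizers of the classical energy.

\subsection{First-order expansion and optimality}

Let us introduce the unitary fluctuation dynamics
\begin{equation}\label{eq:fluct}
\UU^\ve(t)=e^{i\ve^{-2}\mu(t)}\,e^{itH_f}\,W(\ve^{-1}\varphi_t)^*\,e^{-i\ve^{-2}tH^\ve}\,W(\ve^{-1}\varphi_0).
\end{equation}
With $\eta_t=\VV(t)\eta$, the left side of \eqref{eq:main} is the norm of
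\[
\delta^\ve(t)=\UU^\ve(t)(\psi_0\otimes\eta)-\psi_t\otimes\eta_t .
\]
For $\eta\in\cD$ we define two vectors that do not depend on $\ve$,
\begin{equation}\label{eq:correctors}
\chi_t=-\lim_{\Lambda\to\infty}R_tF_\Lambda(t)\,\psi_t\otimes\eta_t,\qquad
\zeta_t=-i\,\VV(t)\int_0^t\VV(s)^*\,\KK^{(3)}(s)\,\eta_s\dd s .
\end{equation}

\begin{theorem}\label{thm:expansion}
For every $\eta\in\cD$,
\begin{equation}\label{eq:expansion}
\lim_{\ve\to0}\Big\|\ve^{-1}\delta^\ve(t)-\big(\psi_t\otimes\zeta_t+\chi_t-\UU^\ve(t)\chi_0\big)\Big\|=0,
\end{equation}
uniformly for $t$ in compact subsets of $I$.
\end{theorem}

The vector $\zeta_t$ is the first non-Gaussian correction to the fluctuations, and $\chi_t$ is the response of the particle to the fluctuating field. The initial product state lacks this response, which produces the transient $-\UU^\ve(t)\chi_0$. The next result shows that the three terms never cancel.

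\begin{theorem}\label{thm:lower}
Let $\eta=\Omega$.
\begin{itemize}
\item[(i)] For every $t\in I\setminus\{0\}$,
\begin{equation}
\liminf_{\ve\to0}\ \ve^{-1}\|\delta^\ve(t)\|\ \ge\ \|\zeta_t\|\ >\ 0 .
\end{equation}
\item[(ii)] For every compact interval $J\subset I$ and every $\Theta\in L^2(J;\HH)$,
\begin{equation}\label{eq:mean}
\lim_{\ve\to0}\int_J\big\|\ve^{-1}\delta^\ve(t)-\Theta(t)\big\|^2\dd t=\int_J\big\|\psi_t\otimes\zeta_t+\chi_t-\Theta(t)\big\|^2\dd t+|J|\,\|\chi_0\|^2,
\end{equation}
where $\|\chi_0\|^2=\int|k|^{-1}\|R_0\,e^{-ikx}\psi_0\|_{L^2}^2\dd k>0$.
\end{itemize}
\end{theorem}

Theorems \ref{thm:upper} and \ref{thm:lower}(i) give $c\ve\le\|\delta^\ve(t)\|\le C\ve$ for small $\ve$, for every admissible field and every nonzero time. The choice $\Theta=0$ in \eqref{eq:mean} yields the exact constant in the mean,
\[
\lim_{\ve\to0}\ve^{-2}\int_J\|\delta^\ve(t)\|^2\dd t=\int_J\big(\|\zeta_t\|^2+\|\chi_t\|^2+\|\chi_0\|^2\big)\dd t .
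\]
Since the last term in \eqref{eq:mean} does not depend on $\Theta$, no corrector $\ve\Theta(t)$ reduces the error to $o(\ve)$ on an interval. In particular, $\UU^\ve(t)(\psi_0\otimes\Omega)$ has no locally uniform expansion in powers of $\ve$ beyond the leading term. We do not know whether $\ve^{-1}\|\delta^\ve(t)\|$ converges at each fixed time.

\subsection{Comparison with the literature}

\noindent\textit{The aKG approximation.}
The closest work is \cite{BM}, which introduced the aKG equation and the evolution $\mathbb U(t)$, and which contains the only earlier bound on $\delta^\ve(t)$ that we know of. Its proof uses a unitary dressing of the modes $|k|\ge K$ and quadratic form estimates. These bound the \emph{square} of the error, essentially by $K^{-1/4}+\ve K$, whence the exponent $1/10$. We instead construct an approximate solution whose residual is small in norm, and no auxiliary cutoff remains to be optimized. The one-body density of the field, which is an unbounded observable and is also studied in \cite{BM}, is not considered here.\medskip

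\noindent\textit{The strongly coupled polaron.}
For the Fr\"ohlich model, which needs no renormalization, an upper bound of order $\ve$ was proved by Leopold, Mitrouskas, Rademacher, Schlein and Seiringer \cite{LMRSS}, following \cite{LRSS,Mit}. Theorem \ref{thm:upper} shows that the ultraviolet divergence of the Nelson model does not affect this rate, not even by a logarithm.\medskip

\noindent\textit{Interior-boundary conditions.}
These conditions were proposed by Teufel and Tumulka \cite{TT}. Lampart and Schmidt \cite{LS} used them to describe the domain of the renormalized Nelson Hamiltonian as the image of the free domain under a map $(1-G)^{-1}$; see \cite{Sch} for massless bosons. We borrow this idea, as well as the splitting of the renormalized self-interaction into a diagonal and an off-diagonal part. Our version of $G$ is adapted to the time-dependent equation. It contains the energy of the newly created boson in place of the total field energy, so that the energy of the fluctuations never has to be controlled.\medskip

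\noindent\textit{Other works.}
The expansion around a coherent state goes back to Hepp \cite{Hep}, and the hierarchy that defines our correctors is the usual one of time-dependent Born--Oppenheimer theory \cite{Hag}. Partially classical limits on the microscopic time scale are treated in \cite{GNV,CFO}. For the mean-field regime, in which the time scales do not separate, see \cite{FLLM} for a norm approximation of the renormalized model and \cite{FLMP} for higher-order corrections with a cutoff.

\subsection{Outline of the paper}

Section \ref{sec:aux} contains estimates on creation and annihilation operators that are uniform in the cutoff. In Section \ref{sec:aKG} we prove Proposition \ref{prop:aKG} and study the regularity of the ground state and the reduced resolvent. In Section \ref{sec:bog} we separate the singular parts of the adiabatic correctors and deduce Proposition \ref{prop:bog}. Section \ref{sec:upper} constructs the approximate solution and proves Theorem \ref{thm:upper} and Corollary \ref{cor:long}. Theorems \ref{thm:expansion} and \ref{thm:lower} are proved in Section \ref{sec:lower}.

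\section{Auxiliary estimates}\label{sec:aux}

\subsection{Definitions and notation}

Fix a compact interval $J\subset I$ containing $0$. The symbol $\lesssim$ hides a constant that depends only on $m_J$ and on the exponents in the norms. A dot denotes $\partial_t$, and we often omit the variables $t$ and $\Lambda$. With $\jp p=(1+p^2)^{1/2}$, let
\[
\|\Psi\|_{s,n}=\|\jp p^s\cN^n\Psi\|,
\]
and let $\HH^s$ be the Fr\'echet space of all $\Psi$ for which these norms are finite for every $n\ge0$.

Our vectors and operators depend on parameters $(t,\ve,\Lambda)$ in the compact set $J\times[0,1]\times[2,\infty]$. We write $X:\HH^s\to\HH^r$, and say that $X$ has \emph{degree} $d$, if
\begin{equation}\label{eq:degree}
\|X\Psi\|_{r,n}\lesssim\|\Psi\|_{s,n+d/2}\qquad\text{for all }n\ge0
\end{equation}
and if $X\Psi\in\HH^r$ is continuous in the parameters for each $\Psi\in\HH^s$. When $X$ is given only for finite $\Lambda$, this includes the claim that it extends continuously to $\Lambda=\infty$. Such maps can be composed, and the degrees add. Algebraic identities are checked at finite $\Lambda$, and they extend by continuity whenever their terms do.

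Let $\CC^s$ be the class of families $\Psi$ such that $\Psi\in\HH^s$ and $\dot\Psi\in\HH^{s-1}$ are continuous in the parameters. By the product rule, $X$ maps $\CC^s$ to $\CC^r$ provided that
\begin{equation}\label{eq:leibniz}
X:\HH^s\to\HH^r,\qquad X:\HH^{s-1}\to\HH^{r-1},\qquad \dot X:\HH^s\to\HH^{r-1}.
\end{equation}
We call $X$ \emph{regular} if
\[
X:\HH^{5/4}\to\HH^{1/4}\qquad\text{and}\qquad \dot X:\HH^{9/4}\to\HH^{-1/2}.
\]
In particular, a regular operator maps $\CC^{9/4}$ to $\CC^{1/4}$.

We shall use the standard product estimate in three dimensions \cite[Chapter 4]{RS}:
\begin{equation}\label{eq:product}
\|f_1f_2\|_{H^r}\lesssim\|f_1\|_{H^{s_1}}\|f_2\|_{H^{s_2}}\quad\text{if}\quad
\begin{cases}
s_1,s_2<\frac32,\ \ s_1+s_2>0,\ \ r=s_1+s_2-\frac32,\ \text{ or}\\
s_2>\frac32,\ \ |s_1|\le s_2,\ \ r=s_1 .
\end{cases}
\end{equation}

\subsection{Bounds for creation and annihilation operators}

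Let $g(k)=e^{it\omega(k)}\omega(k)^{-1/2}\one_{|k|\le\Lambda}$. Then $\phi(\bG_{\Lambda,t})=A^*+A$ with $A^*=\int g(k)a_k^*e^{-ikx}\dd k$. Since $f(p)e^{-ikx}=e^{-ikx}f(p-k)$, we have
\begin{equation}
\cG:=-\jp p^{-2}A^*=-\int g(k)\,a_k^*\,e^{-ikx}\jp{p-k}^{-2}\dd k .
\end{equation}
Our estimates rest on two elementary inequalities. The first is
\begin{equation}\label{eq:creation}
\Big\|\int a_k^*\Psi_k\dd k\Big\|^2\le\int\|\cN^{1/2}\Psi_k\|^2\dd k,
\end{equation}
which holds because symmetrization is a contraction. The second is
\begin{equation}\label{eq:integral}
\int\frac{\jp k^{\alpha+1}}{|k|\,\jp{p-k}^{\beta}}\dd k\lesssim\jp p^{\alpha+\max(0,3-\beta)}\qquad(\alpha\ge-1,\ \ \beta>\alpha+3,\ \ \beta\ne3).
\end{equation}
To see this, note that the regions $|k|\le\jp p/2$ and $|k|\ge2\jp p$ contribute $\mathcal O(\jp p^{\alpha+3-\beta})$, while $|k|$ is comparable to $\jp p$ in the remaining region. As $\cN^na_k^*=a_k^*(\cN+1)^n$, the weights $\cN^n$ only change constants. We therefore suppress the index $n$ in the proofs.

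\begin{lemma}\label{lem:A}
The operator $A$ is regular, and
\[
A^*:\HH^{-1/4}\to\HH^{-5/4},\qquad \cG:\HH^{-1/4}\to\HH^{3/4},\qquad \dot\cG:\HH^{1/2}\to\HH^{-1/4}.
\]
All these maps have degree one. In particular, $\cG$ maps $\CC^{3/4}$ to itself.
\end{lemma}

\begin{proof}
We have $\dot g=i\omega g$. By \eqref{eq:creation} and \eqref{eq:integral},
\begin{align*}
\|A^*\Psi\|_{-5/4}^2&\lesssim\int|k|^{-1}\|\jp{p-k}^{-5/4}\Psi\|_0^2\dd k\lesssim\|\Psi\|_{-1/4}^2,\\
\|\dot A^*\Psi\|_{-9/4}^2&\lesssim\int|k|\,\|\jp{p-k}^{-9/4}\Psi\|_0^2\dd k\lesssim\|\Psi\|_{1/2}^2 .
\end{align*}
Continuity in $(t,\Lambda)$ follows by dominated convergence. This proves the claims for $A^*$ and $\cG$. The bounds for $A$ and $\dot A$, which are of Frank--Schlein type \cite{FS}, follow by duality in each boson sector. These two operators are continuous in the parameters on vectors with finitely many bosons of bounded momenta, and such vectors are dense.
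\end{proof}

The operator $\cG$ does not map into $\HH^{5/4}$, so we cannot simply compose it with a regular operator. The next lemma gains the missing regularity by moving the recoil $e^{-ikx}$ to the left.

\begin{lemma}\label{lem:X}
Let $M$ be regular of degree $d$. Then
\[
X_M=\int g(k)\,a_k^*\,e^{-ikx}M\jp{p-k}^{-2}\dd k
\]
is regular and satisfies $X_M:\HH^{3/4}\to\HH^0$, with degree $d+1$. The constants in the last bound are proportional to those for $M:\HH^{5/4}\to\HH^{1/4}$.
\end{lemma}

\begin{proof}
Peetre's inequality gives, for all $r\in\mathbb R$,
\begin{equation}\label{eq:peetre}
\|e^{-ikx}\Psi\|_r\lesssim\jp k^{r}\|\Psi\|_{|r|},\qquad \|e^{-ikx}\Psi\|_r\lesssim\jp k^{|r|}\|\Psi\|_{r}.
\end{equation}
For $r\in\{0,\frac14\}$, the first of these bounds together with \eqref{eq:creation} and \eqref{eq:integral} yields
\[
\|X_M\Psi\|_r^2\lesssim\int|k|^{-1}\jp k^{2r}\|\jp{p-k}^{-2}\Psi\|_{5/4}^2\dd k\lesssim\|\Psi\|_{3/4+r}^2 .
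\]
The time derivative falls on $g$ or on $M$. In the first case we use the first bound in \eqref{eq:peetre} with $r=-\frac14$, and in the second case the second bound with $r=-\frac12$. This gives
\[
\|\dot X_M\Psi\|_{-1/2}^2\lesssim\int\Big(\frac{|k|}{\jp k^{1/2}}\|\jp{p-k}^{-2}\Psi\|_{5/4}^2+\frac{\jp k}{|k|}\|\jp{p-k}^{-2}\Psi\|_{9/4}^2\Big)\dd k\lesssim\|\Psi\|_{3/2}^2+\|\Psi\|_{9/4}^2 .
\]
Continuity in the parameters follows again by dominated convergence.
\end{proof}

\begin{lemma}\label{lem:ren}
The operator $A\cG+E_\Lambda$ is regular and maps $\HH^{3/4}\to\HH^0$, with degree two.
\end{lemma}

\begin{proof}
Normal ordering gives $A\cG+E_\Lambda=\tau_\Lambda(p)-X_A$, where
\[
\tau_\Lambda(p)=E_\Lambda-\int_{|k|\le\Lambda}\frac{\mathrm dk}{|k|\jp{p-k}^2}.
\]
Lemma \ref{lem:X} applies to $X_A$. With $\rho=\min(\Lambda,2\jp p)$ we write
\[
\tau_\Lambda(p)=4\pi\ln\rho-\int_{|k|\le\rho}\frac{\mathrm dk}{|k|\jp{p-k}^2}+\int_{\rho<|k|\le\Lambda}\Big(\frac1{|k|^2}-\frac1{\jp{p-k}^2}\Big)\frac{\mathrm dk}{|k|}.
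\]
The first integral is uniformly bounded, as one sees by splitting it at $|k|=\jp p/2$. The second one extends over a subset of $\{|k|>2\jp p\}$, where its integrand is $\mathcal O(\jp p|k|^{-4})$. Hence $|\tau_\Lambda(p)|\lesssim\ln(2+|p|)$, and $\tau_\Lambda(p)$ converges as $\Lambda\to\infty$. Since $\tau_\Lambda$ does not depend on $t$, the claim follows.
\end{proof}

\section{Well-posedness and properties of the aKG equation}\label{sec:aKG}

\begin{proof}[Proof of Proposition \ref{prop:aKG}]
By \eqref{eq:sobolev}, $\|V_\varphi u\|_{L^2}\le C\|\varphi\|_{L^2}\|u\|_{H^1}$. Thus $e$ is continuous on $L^2$, and the set $\{e<0\}$ is open. On this set, $\triangle$ is continuous by the min-max principle, and $\varphi\mapsto\psi_\varphi\in H^2$ is locally Lipschitz by the perturbation theory of a simple isolated eigenvalue. By \eqref{eq:sobolev}, the map $\varphi\mapsto\sigma(\psi_\varphi)\in L^2$ is locally Lipschitz too. Picard iteration gives a unique maximal solution. It satisfies
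\begin{equation}\label{eq:interaction}
i\partial_t\big(e^{it\omega}\varphi_t\big)=\sigma_t\qquad\text{in }L^2 .
\end{equation}

From $e_t<0$ and $\|\psi_t\|_{L^3}^2\le C\|\nabla\psi_t\|_{L^2}$ we get
\[
\|\nabla\psi_t\|_{L^2}^2\le\|V_{\varphi_t}\|_{L^3}\|\psi_t\|_{L^3}^2\le C\|\varphi_t\|_{L^2}\|\nabla\psi_t\|_{L^2}.
\]
Consequently $\|\sigma_t\|_{L^2}\le C\|\psi_t\|^2_{L^3}\le C\|\varphi_t\|_{L^2}$. By Gr\"onwall's inequality and \eqref{eq:interaction}, $\varphi_t$ has a limit in $L^2$ at a finite endpoint of $I$. If $e$ were negative at this limit, the solution could be continued. Hence $e_t\to0$.
\end{proof}

We write $V=V_{\varphi_t}$ and
\begin{equation}
U=V-e_t-1,\qquad\text{so that}\qquad h-e=\jp p^2+U .
\end{equation}

\begin{lemma}\label{lem:particle}
The following operators and vectors are continuous in $t\in J$, and their norms are bounded in terms of $m_J$.
\begin{itemize}
\item[(i)] $U:H^s\to H^{s-1}$ for $s\in[-\frac14,\frac54]$, \ $\dot U:H^s\to H^{s-2}$ for $s\in[\frac34,1]$, and $\dot U:H^2\to H^{-1/2}$.
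\item[(ii)] $P,R:H^s\to H^{s+2}$ for $s\in[-\frac94,\frac14]$, \ $\dot P,\dot R:H^{-1}\to H^1$, and $\dot P,\dot R:L^2\to H^{3/2}$.
\item[(iii)] $\psi\in H^{9/4}$, \ $\dot\psi\in H^{3/2}$, \ $\ddot\psi\in H^{1/2}$, and $\sigma_t,\dot\sigma_t\in L^2$.
\end{itemize}
In particular, $U$ is regular, and by \eqref{eq:leibniz}
\begin{equation}\label{eq:Cmaps}
U:\CC^{3/4}\to\CC^{-1/4},\qquad P,R:\CC^s\to\CC^{s+2}\quad\text{for }s\in[-1,\tfrac14].
\end{equation}
\end{lemma}

\begin{proof}
Split $V$ according to $|k|\le1$ and $|k|>1$. By the Cauchy--Schwarz inequality, the Fourier transform of the first part has $L^1$-norm $\lesssim1$, so this part is a bounded multiplier on every $H^s$. The second part is bounded in $H^{1/2}$. Hence \eqref{eq:product} gives the first bound in (i) for $V$. Its case $s=1$ implies $|e_t|\lesssim1$, so it also holds for $U$. Starting from $\|\psi\|_{L^2}=1$ and $\|R\|\le m_J$, we now iterate the identities
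\begin{equation}\label{eq:resolvent}
\psi=-\jp p^{-2}U\psi,\qquad R=\jp p^{-2}(1-P-UR)
\end{equation}
and obtain $\psi\in H^{9/4}$ and $P,R:H^{1/4}\to H^{9/4}$. Duality and interpolation give the first part of (ii).

Since $\psi^2$ is real, $V_{i\sigma(\psi)}=0$. Therefore \eqref{eq:aKG} implies
\[
\dot V=V_{-i\omega\varphi_t}\in H^{-1/2},\qquad \ddot V=\Delta V-2(2\pi)^3\psi^2\in H^{-3/2},
\]
with norms $\lesssim1$ and continuously in $t$. By \eqref{eq:product}, $\dot V$ satisfies the bounds claimed for $\dot U$. In particular, $h_t$ is $C^1$ as a map from $H^1$ to $H^{-1}$. The contour integral formulas then show that $P$ and $R$ are $C^1$ as maps from $H^{-1}$ to $H^1$. Their continuity in the stronger norms follows from \eqref{eq:resolvent}. We differentiate $(h-e)\psi=0$, $R(h-e)=Q$ and $RP=0$, use $\langle\psi,\dot\psi\rangle=0$, and find
\begin{equation}\label{eq:derivatives}
\dot e=\langle\psi,\dot V\psi\rangle,\qquad \dot\psi=-R\dot V\psi,\qquad \dot R=-R\dot UR-\dot PR-R\dot P .
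\end{equation}
The first formula completes (i). The second gives $\dot\psi\in H^{3/2}$ and hence the bounds on $\dot P$. The third completes (ii).

By \eqref{eq:product}, $\partial_t(\dot V\psi)=\ddot V\psi+\dot V\dot\psi\in H^{-3/2}$. Together with (ii) this gives $\ddot\psi\in H^{1/2}$. Finally, $\dot\sigma_t=e^{it\omega}\big(i\omega^{1/2}\widehat{\psi^2}+2\omega^{-1/2}\widehat{\psi\dot\psi}\big)$, so the bounds on $\sigma_t$ and $\dot\sigma_t$ follow from $\psi^2\in H^2$ and \eqref{eq:sobolev}.
\end{proof}

\section{Renormalization of the quantum fluctuations}\label{sec:bog}

We introduce the operators
\[
B=A-\phi(\one_{|k|\le\Lambda}\sigma_t),\qquad \cT=B\cG+E_\Lambda,\qquad Z=P\cG+RU\cG .
\]
From $\jp p^2\cG=-A^*$ and $R(h-e)=1-P$ we obtain
\begin{equation}\label{eq:algebra}
F=A^*+B,\qquad U\cG=(h-e)\cG+A^*,\qquad -RA^*=\cG-Z .
\end{equation}
Since $U$ commutes with $e^{-ikx}$, we also have $U\cG=-X_U$. Lemmas \ref{lem:A}--\ref{lem:ren} and \ref{lem:particle} therefore give
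\begin{equation}\label{eq:maps}
\begin{gathered}
B,\ U\cG,\ \cT\ \text{ are regular},\qquad U\cG,\ \cT:\HH^{3/4}\to\HH^0,\\
Z:\CC^{9/4}\to\CC^{9/4},\qquad Z:\CC^{3/4}\to\CC^{7/4},\qquad Z:\HH^{3/4}\to\HH^2 .
\end{gathered}
\end{equation}
The second property of $Z$ comes from composing $\cG:\CC^{3/4}\to\CC^{3/4}$ with \eqref{eq:Cmaps}. The operator $\cT$ has degree two, and the others have degree one.

For the moment, let $\eta_t$ be any family such that $\eta_t$ and $\dot\eta_t$ are continuous in $\cD$. We define the adiabatic correctors
\begin{equation}\label{eq:Xi}
\Xi_0=\psi\otimes\eta_t,\qquad \Xi_1=-RF\,\Xi_0,\qquad \Xi_2=R\big(i\dot\psi\otimes\eta_t-F\,\Xi_1\big)
\end{equation}
and their regular parts
\begin{equation}\label{eq:Phi}
\Phi_1=\Xi_1-\cG\,\Xi_0,\qquad \Phi_2=\Xi_2-\cG\,\Xi_1 .
\end{equation}
By the definition of $\cT$,
\begin{equation}\label{eq:cancel}
F\,\Xi_j+E_\Lambda\Xi_{j-1}=A^*\Xi_j+B\Phi_j+\cT\,\Xi_{j-1},\qquad j=1,2 .
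\end{equation}

\begin{lemma}\label{lem:correctors}
We have $\Xi_0,\Phi_1\in\CC^{9/4}$, $\Phi_2\in\CC^{7/4}$ and $\Xi_1,\Xi_2\in\CC^{3/4}$. Moreover, $\Phi_2$ is continuous in $\HH^2$. In these spaces, the norms of $\Xi_j$ and $\Phi_j$ with weight $\cN^n$ are $\lesssim\|\cN^{n+j/2}\eta_t\|$. Those of their time derivatives are $\lesssim\|\cN^{n+j/2}\eta_t\|+\|\cN^{n+j/2}\dot\eta_t\|$.
\end{lemma}

\begin{proof}
Using \eqref{eq:algebra}, \eqref{eq:cancel} and $R\,\Xi_0=0$, we find
\[
\Phi_1=-(RB+Z)\,\Xi_0,\qquad \Phi_2=R\big(i\dot\psi\otimes\eta_t-B\Phi_1-\cT\,\Xi_0\big)-Z\,\Xi_1 .
\]
By Lemma \ref{lem:particle}(iii), $\Xi_0\in\CC^{9/4}$ and $\dot\psi\otimes\eta_t\in\CC^{3/2}$. Now \eqref{eq:Cmaps} and \eqref{eq:maps} give $\Phi_1\in\CC^{9/4}$, and hence $\Xi_1\in\CC^{3/4}$. The first term of $\Phi_2$ is then in $\CC^{9/4}$. The second is in $\CC^{7/4}$ and continuous in $\HH^2$. It follows that $\Xi_2\in\CC^{3/4}$. The bounds are obtained by adding degrees.
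\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bog}]
(i) The functions $\psi$ and $R\dot\psi$ are real, and $F$ acts by multiplication in $x$. Hence $\langle\psi,FR\,\dot\psi\otimes\eta_t\rangle=-\langle\dot\psi,\Xi_1\rangle$. With \eqref{eq:cancel} and $\langle\psi,\Xi_1\rangle=0$ we obtain
\begin{align}
\KK^{(2)}_\Lambda\eta_t&=\big\langle\psi,A^*\Xi_1+B\Phi_1+\cT\,\Xi_0\big\rangle,\\
\KK^{(3)}_\Lambda\eta_t&=\big\langle\psi,A^*\Xi_2+B\Phi_2+\cT\,\Xi_1\big\rangle+i\big\langle\dot\psi,\Xi_1\big\rangle .\label{eq:K3}
\end{align}
Choose $\eta_t\equiv\eta$. The vectors paired with $\psi\in H^{9/4}$ are continuous in $\HH^{-5/4}$, and $\Xi_1$ is continuous in $\HH^{3/4}$. This proves (i). It also shows that $\KK^{(j)}_\Lambda(t)\eta\in\cD$ is continuous on $J\times[2,\infty]$, and that
\begin{equation}\label{eq:Kbound}
\|\cN^n\KK_\Lambda^{(j)}(t)\eta\|\lesssim\|\cN^{n+j/2}\eta\| .
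\end{equation}

(ii) The operator $\KK=\KK^{(2)}_\Lambda(t)$ is symmetric on $\cD$ and changes the boson number by $0$ or $\pm2$. By \eqref{eq:Kbound}, its restriction to the $\ell$-boson sector has norm $\lesssim\ell+1$. Therefore
\[
\big|\big\langle\eta,[\KK,\cN^{2n}]\eta\big\rangle\big|\lesssim\|\cN^n\eta\|^2 .
\]
The same holds, uniformly in $m$, for the bounded operators $\KK_m=\one_{N\le m}\KK\one_{N\le m}$. By Gr\"onwall's inequality, their unitary propagators and the inverses satisfy \eqref{eq:moments}. Since $\|(\KK-\KK_m)\eta\|\lesssim m^{-1}\|\cN^2\eta\|$, Duhamel's formula shows that both converge strongly as $m\to\infty$, uniformly in $t\in J$. By interpolation with \eqref{eq:moments}, they converge in $\cD$. The limit is thus unitary, solves the equation and satisfies \eqref{eq:moments}. Uniqueness follows from the symmetry of $\KK$. Finally,
\[
\|(\VV_{\Lambda'}(t)-\VV_\Lambda(t))\eta\|\le\int_J\big\|\big(\KK^{(2)}_{\Lambda'}(s)-\KK^{(2)}_\Lambda(s)\big)\VV_\Lambda(s)\eta\big\|\dd s,
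\]
and the right side tends to zero as $\Lambda'\to\Lambda\in[2,\infty]$.
\end{proof}

From now on we take $\eta_t=\VV_\Lambda(t)\eta$ with $\eta\in\cD$ in \eqref{eq:Xi}. By interpolation and \eqref{eq:Kbound}, $\eta_t$ and $\dot\eta_t$ are continuous in $\cD$, and $\|\cN^n\dot\eta_t\|\lesssim\|\cN^{n+1}\eta_t\|$. This choice gives
\begin{equation}\label{eq:hierarchy}
(h-e)\Xi_1+F\,\Xi_0=0,\qquad (h-e)\Xi_2+F\,\Xi_1+E_\Lambda\Xi_0-i\dot\Xi_0=0 .
\end{equation}
Indeed, the $Q$-components vanish by \eqref{eq:Xi}, and the $P$-components vanish because $PFP=0$ and $i\dot\eta_t=\KK^{(2)}_\Lambda\eta_t$.

\section{Proof of the norm approximation}\label{sec:upper}

Up to terms that disappear with the cutoff, the fluctuation dynamics solves $\mathscr L\Xi=0$, where
\begin{equation}
\mathscr L=h-e+\ve F+\ve^2E_\Lambda-i\ve^2\partial_t .
\end{equation}
By \eqref{eq:hierarchy}, $\mathscr L(\Xi_0+\ve\Xi_1+\ve^2\Xi_2)=\mathcal O(\ve^3)$, but the constant diverges as $\Lambda\to\infty$. We remove the divergence by summing the singular terms of all orders.

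\subsection{The interior-boundary condition}

With $\kappa=8\pi$ and $\nu_k=\omega(k)+\kappa\cN$, let
\begin{align*}
\cG_\ve&=-\int g(k)\,a_k^*\,e^{-ikx}\big(\jp{p-k}^2+\ve^2\nu_k\big)^{-1}\dd k,\\
\cG'_\ve&=\int g(k)\,a_k^*\,e^{-ikx}\,\nu_k\jp{p-k}^{-2}\big(\jp{p-k}^2+\ve^2\nu_k\big)^{-1}\dd k .
\end{align*}
The resolvent identity and $\dot g=i\omega g$ give
\begin{equation}\label{eq:Geps}
\cG_\ve=\cG+\ve^2\cG'_\ve,\qquad \jp p^2\cG_\ve-i\ve^2\dot\cG_\ve+\ve^2\kappa\,\cG_\ve\cN=-A^* .
\end{equation}

\begin{lemma}\label{lem:S}
We have $\cG_\ve:\HH^{-1/4}\to\HH^{3/4}$ and $\dot\cG_\ve:\HH^{1/2}\to\HH^{-1/4}$ with degree one, and $\cG'_\ve:\HH^{1/2}\to\HH^{5/4}$ with degree three. Moreover, $\|\ve\cG_\ve\|\le\frac12$ on $\HH$, and $S=(1-\ve\cG_\ve)^{-1}$ maps $\HH^0\to\HH^0$ with degree zero.
\end{lemma}

\begin{proof}
The first two bounds follow as in Lemma \ref{lem:A}, since $\nu_k\ge0$. For $\cG'_\ve$ we use $\nu_k\lesssim\jp k\cN$ and \eqref{eq:integral} with $\alpha=1$ and $\beta=\frac{11}2$. By rearrangement,
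\[
\int\frac{\mathrm dk}{|k|\,(|p-k|^2+z)^2}\le\int\frac{\mathrm dk}{|k|\,(|k|^2+z)^2}=\frac{2\pi}{z}\qquad(z>0).
\]
With $z=\ve^2\kappa\cN$ and \eqref{eq:creation}, this yields $\|\ve\cG_\ve\|^2\le2\pi/\kappa=\frac14$. As $\cG_\ve$ creates exactly one boson, $\|\cN^n(\ve\cG_\ve)^j\Psi\|\le(1+j)^n2^{-j}\|\cN^n\Psi\|$. The Neumann series for $S$ therefore converges in $\HH^0$, uniformly in the parameters.
\end{proof}

Writing
\begin{equation}\label{eq:S}
S=1+\ve\cG_\ve S=1+\ve S\cG_\ve,
\end{equation}
we see that $S$ also acts on $\HH^{3/4}$ and on $\HH^{-1/4}$. On both spaces it is the identity plus $\ve$ times a map of degree one.

Given $\Phi$, the vector $\Xi=S\Phi$ satisfies the interior-boundary condition $\Xi-\ve\cG_\ve\Xi=\Phi$. For such vectors there is a Duhamel formula without cutoff.

\begin{proposition}\label{prop:duhamel}
Let $\Phi\in\CC^1$ be continuous in $\HH^2$, and let $\Xi=S\Phi$. Then $\Xi\in\CC^{3/4}$, and the vectors
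\begin{align}
Y&=(U+\ve B)\,\cG'_\ve\,\Xi-\cG_\ve\big(i\dot\Xi+\kappa\cN\Xi\big),\label{eq:Y}\\
\mathscr R[\Phi]&=(h-e+\ve B)\Phi-i\ve^2\dot\Phi+\big(\ve\,U\cG+\ve^2\cT\big)\Xi+\ve^3Y\label{eq:R}
\end{align}
are continuous in $\HH^0$. For $\Lambda=\infty$, $\ve\in(0,1]$ and $t\in J$,
\begin{equation}\label{eq:duhamel}
\UU^\ve(t)^*\,\Xi(t)-\Xi(0)=i\ve^{-2}\int_0^t\UU^\ve(s)^*\,\mathscr R[\Phi](s)\dd s .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Regularity.} For finite $\Lambda$, the operator $\ve\cG_\ve$ is smooth in $t$ in the operator norm of $\HH$, and it maps $\HH^0$ continuously to $\HH^2$, with $\Lambda$-dependent bounds. Thus $\Xi\in C(J;\HH^2)\cap C^1(J;\HH)$ and
\begin{equation}\label{eq:Xidot}
\dot\Xi=S\big(\dot\Phi+\ve\dot\cG_\ve\Xi\big).
\end{equation}
By \eqref{eq:S} and \eqref{eq:Xidot}, $\Xi\in\CC^{3/4}$, including $\Lambda=\infty$. The claims for $Y$ and $\mathscr R[\Phi]$ follow from Lemma \ref{lem:S} and \eqref{eq:maps}.

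\emph{Cancellation of the singular terms.} Let $\Lambda<\infty$. The second identity in \eqref{eq:Geps} implies
\[
\big(\jp p^2-i\ve^2\partial_t\big)\,\ve\cG_\ve\Xi+\ve A^*\Xi=-\ve^3\cG_\ve\big(i\dot\Xi+\kappa\cN\Xi\big).
\]
We have $\mathscr L=(\jp p^2-i\ve^2\partial_t+U+\ve B)+\ve A^*+\ve^2E_\Lambda$. Applying the first bracket to $\Xi=\Phi+\ve\cG_\ve\Xi$, we get
\[
\mathscr L\Xi=(h-e+\ve B)\Phi-i\ve^2\dot\Phi+\ve(U+\ve B)\cG_\ve\Xi+\ve^2E_\Lambda\Xi-\ve^3\cG_\ve\big(i\dot\Xi+\kappa\cN\Xi\big).
\]
By the first identity in \eqref{eq:Geps}, this says that $\mathscr L\Xi=\mathscr R[\Phi]$.

\emph{The generator at finite cutoff.} Let $\UU^\ve_\Lambda$ be given by \eqref{eq:fluct} with $H'=\ve^{-2}H^\ve_\Lambda+E_\Lambda$ in place of $\ve^{-2}H^\ve$. With $f_t=\ve^{-1}e^{it\omega}\varphi_t$,
\[
\UU^\ve_\Lambda(t)^*=e^{-i\ve^{-2}\mu(t)}\,W(f_0)^*\,e^{itH'}e^{-itH_f}\,W(f_t).
\]
On $D(p^2)\cap D(N^{1/2})$, which is invariant under $W(f_t)$, we have
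\begin{align*}
\partial_t\big(e^{itH'}e^{-itH_f}\big)&=i\,e^{itH'}e^{-itH_f}\big(\ve^{-2}p^2+\ve^{-1}\phi(\bG_{\Lambda,t})+E_\Lambda\big),\\
\partial_tW(f_t)&=-i\,W(f_t)\big(\ve^{-1}\phi(\sigma_t)+\ve^{-2}\Re\langle\varphi_t,\sigma(\psi_t)\rangle\big).
\end{align*}
The first formula is clear on vectors that also lie in $D(H_f)$, and its integrated form extends by density. The second is the standard formula $i\partial_tW(f)=W(f)(\phi(i\dot f)-\Im\langle f,\dot f\rangle)$, combined with \eqref{eq:interaction}. Conjugation by $W(f_t)$ shifts $\phi(\bG_{\Lambda,t})$ by $\ve^{-1}(V-V^{>})$, where $V^>$ is the potential generated by $\one_{|k|>\Lambda}\varphi_t$. Hence
\begin{equation}\label{eq:finite}
\partial_t\big(\UU^\ve_\Lambda(t)^*\,\Xi\big)=i\ve^{-2}\,\UU^\ve_\Lambda(t)^*\Big(\mathscr R[\Phi]-V^>\Xi-\ve\phi(\one_{|k|>\Lambda}\sigma_t)\Xi\Big).
\end{equation}

\emph{Removal of the cutoff.} By \eqref{eq:product}, the norm of $V^>:H^{5/4}\to H^{1/4}$ is $\lesssim\|\one_{|k|>\Lambda}\varphi_t\|_{L^2}$. This tends to zero as $\Lambda\to\infty$, uniformly on $J$. Since
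\[
V^>\Xi=V^>\big(\Phi+\ve^3\cG'_\ve\Xi\big)-\ve X_{V^>}\Xi,
\]
Lemma \ref{lem:S} and the last assertion of Lemma \ref{lem:X} show that $V^>\Xi\to0$ in $\HH$. The last term in \eqref{eq:finite} tends to zero as well, because $\sigma_t$ is continuous in $L^2$. By Proposition \ref{prop:nelson}, $\UU^\ve_\Lambda(t)^*\to\UU^\ve(t)^*$ strongly. We integrate \eqref{eq:finite} and let $\Lambda\to\infty$ at fixed $\ve$, which gives \eqref{eq:duhamel}.
\end{proof}

\subsection{The approximate solution}

We apply Proposition \ref{prop:duhamel} to
\[
\Phi=\Xi_0+\ve\Phi_1+\ve^2\Phi_2,
\]
which is admissible by Lemma \ref{lem:correctors}. For $\Xi=S\Phi$ we have
\begin{equation}\label{eq:Xiexp}
\Xi=\Xi_0+\ve\,\Xi_1+\ve^2\,\Xi_2^\ve,\qquad \Xi_2^\ve=S\big(\Phi_2+\cG_\ve\Xi_1+\ve\cG'_\ve\Xi_0\big),
\end{equation}
as one checks by applying $1-\ve\cG_\ve$. The vector $\Xi_2^\ve$ is continuous in $\HH^{3/4}$, and it equals $\Xi_2$ at $\ve=0$.

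Insert these expressions into \eqref{eq:R}. The term of order zero is $(h-e)\Xi_0=0$. The coefficients of $\ve$ and $\ve^2$ are
\[
(h-e)\Phi_1+B\,\Xi_0+U\cG\,\Xi_0\qquad\text{and}\qquad (h-e)\Phi_2+B\Phi_1-i\dot\Xi_0+U\cG\,\Xi_1+\cT\,\Xi_0 .
\]
By \eqref{eq:algebra}, \eqref{eq:Phi} and \eqref{eq:cancel}, they are the left sides in \eqref{eq:hierarchy}, so they vanish. We are left with $\mathscr R[\Phi]=\ve^3r^\ve$, where
\begin{equation}\label{eq:r}
r^\ve=B\Phi_2+U\cG\,\Xi_2^\ve+\cT\big(\Xi_1+\ve\,\Xi_2^\ve\big)-i\dot\Phi_1-i\ve\dot\Phi_2+Y .
\end{equation}
Every term in \eqref{eq:r} is continuous in $\HH^0$, including at $\ve=0$ and $\Lambda=\infty$. From here on we set $\Lambda=\infty$. Formula \eqref{eq:duhamel} becomes
\begin{equation}\label{eq:key}
\UU^\ve(t)\,\Xi(0)=\Xi(t)-i\ve\,\UU^\ve(t)\int_0^t\UU^\ve(s)^*\,r^\ve(s)\dd s .
\end{equation}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
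Let first $\eta\in\cD$. We say that a family $\Psi$ has \emph{order} $d$ in $\HH^s$ if, for some fixed $j_0$ and all $n\ge0$,
\[
\|\Psi(t)\|_{s,n}\lesssim\sum_{j=0}^{j_0}\ve^j\,\|\cN^{n+(d+j)/2}\eta_t\| .
\]
By \eqref{eq:S}, the map $S$ preserves the order in $\HH^{3/4}$ and in $\HH^{-1/4}$. Lemma \ref{lem:correctors} therefore shows that $\Xi$, $\Xi_1$ and $\Xi_2^\ve$ have orders $0$, $1$ and $2$ in $\HH^{3/4}$, and that $\Phi_2$ has order $2$ in $\HH^2$. Since $\|\cN^n\dot\eta_t\|\lesssim\|\cN^{n+1}\eta_t\|$, the vectors $\dot\Phi_1$ and $\ve\dot\Phi_2$ have order $3$ in $\HH^0$. By \eqref{eq:Xidot}, $\dot\Xi$ has order $2$ in $\HH^{-1/4}$. Adding the degrees in \eqref{eq:Y} and \eqref{eq:r}, we conclude that $r^\ve$ has order $3$ in $\HH^0$.

Now \eqref{eq:key}, \eqref{eq:Xiexp} and \eqref{eq:moments} give
\begin{align*}
\|\delta^\ve(t)\|&\le\|\Xi(0)-\Xi_0(0)\|+\|\Xi(t)-\Xi_0(t)\|+\ve\,\Big|\int_0^t\|r^\ve(s)\|\dd s\Big|\\
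&\lesssim\ve\,e^{C|t|}\sum_{j=0}^{j_0}\ve^j\,\|\cN^{(3+j)/2}\eta\| .
\end{align*}
For general $\eta\in D(N^{3/2})$, we apply this bound to $\eta'=\one_{\ve^2\cN\le1}\,\eta\in\cD$. Each summand is then at most $\|\cN^{3/2}\eta\|$. By unitarity, the remaining part contributes at most $2\|\eta-\eta'\|\le2\ve\|\cN^{1/2}\eta\|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:long}]
We use conservation of the classical energy, as in \cite{BM}. The function $\omega^{1/2}\sigma_t$ is continuous in $L^2$. By \eqref{eq:interaction} and \eqref{eq:derivatives}, $\omega^{1/2}\varphi_t\in L^2$ and
\[
\frac{\mathrm d}{\mathrm dt}\|\omega^{1/2}\varphi_t\|_{L^2}^2=2\Im\big\langle\omega^{1/2}\varphi_t,\widehat{\psi_t^2}\big\rangle=-\langle\psi_t,\dot V\psi_t\rangle=-\dot e_t .
\]
Thus $\mathcal E=e_t+\|\omega^{1/2}\varphi_t\|_{L^2}^2$ is constant. If $\mathcal E<0$, then $e_t\le\mathcal E$ cannot tend to zero, and (i) follows from Proposition \ref{prop:aKG}.

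For (ii), combine $\|V\|_{L^6}\le C\|\omega^{1/2}\varphi_t\|_{L^2}$ with $\|\psi_t\|_{L^{12/5}}^2\le C\|\nabla\psi_t\|_{L^2}^{1/2}$. This gives $e_t\ge-C\|\omega^{1/2}\varphi_t\|_{L^2}^{4/3}$. Hence $\|\omega^{1/2}\varphi_t\|_{L^2}$ is bounded in terms of $\mathcal E$, and $\sup_Jm_J<\infty$.
\end{proof}

\section{Proof of optimality}\label{sec:lower}

In this section, constants may depend on $J$ and on all other fixed data.

\subsection{First-order expansion}

Theorem \ref{thm:upper} and a density argument show that, as $\ve\to0$,
\begin{equation}\label{eq:P}
\big\|\UU^\ve(t)(\psi_0\otimes\zeta)-\psi_t\otimes\VV(t)\zeta\big\|\to0,
\end{equation}
uniformly for $t\in J$ and for $\zeta$ in compact subsets of $\mathcal F$. On the complement of the ground state, time integrals average out.

\begin{lemma}\label{lem:Q}
For every $\Theta\in L^1(J;\HH)$,
\[
\lim_{\ve\to0}\ \sup_{t\in J}\Big\|\int_0^t\UU^\ve(s)^*\,Q_s\Theta(s)\dd s\Big\|=0 .
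\]
\end{lemma}

\begin{proof}
By density we may assume that $\Theta\in C^1(J;\HH^1)$. Then $\Phi=R\Theta$ lies in $\CC^{9/4}$, and \eqref{eq:R} gives $\mathscr R[\Phi]=Q\Theta+\mathcal O(\ve)$. By \eqref{eq:duhamel}, the integral of $\UU^\ve(s)^*\mathscr R[\Phi](s)$ is $\mathcal O(\ve^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expansion}]
By continuity, $r^\ve\to r^0$ uniformly on $J$. The definition of $\cG_0'$ gives $\jp p^2\cG_0'=i\dot\cG-\kappa\cG\cN$. Hence, at $\ve=0$,
\[
Y=(h-e)\,\cG'_0\,\Xi_0-i\partial_t(\cG\,\Xi_0).
\]
Using also \eqref{eq:algebra} and \eqref{eq:Phi}, we obtain from \eqref{eq:r} the identity
\[
r^0=A^*\Xi_2+B\Phi_2+\cT\,\Xi_1-i\dot\Xi_1+(h-e)\big(\cG\,\Xi_2+\cG'_0\,\Xi_0\big)
\]
in $\HH^{-5/4}$. Since $\langle\psi,\Xi_1\rangle=0$, we have $\langle\psi,\dot\Xi_1\rangle=-\langle\dot\psi,\Xi_1\rangle$. Comparison with \eqref{eq:K3} shows that
\[
P_sr^0(s)=\psi_s\otimes\KK^{(3)}(s)\eta_s .
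\]
We apply \eqref{eq:P} to this part of $r^0$ and Lemma \ref{lem:Q} to the other part. Uniformly on $J$,
\[
\int_0^t\UU^\ve(s)^*\,r^\ve(s)\dd s\ \longrightarrow\ \psi_0\otimes\int_0^t\VV(s)^*\,\KK^{(3)}(s)\,\eta_s\dd s .
\]
Insert this into \eqref{eq:key} and use \eqref{eq:P} once more. As $\Xi(t)=\psi_t\otimes\eta_t+\ve\chi_t+\mathcal O(\ve^2)$ by \eqref{eq:Xiexp}, we arrive at
\[
\UU^\ve(t)\big(\psi_0\otimes\eta+\ve\chi_0\big)=\psi_t\otimes(\eta_t+\ve\zeta_t)+\ve\chi_t+o(\ve),
\]
which is \eqref{eq:expansion}.
\end{proof}

\subsection{The cubic correction}

\begin{proposition}\label{prop:cubic}
If $\eta=\Omega$, then $\zeta_t\ne0$ for every $t\in I\setminus\{0\}$.
\end{proposition}

We test $\VV(t)^*\zeta_t$ against three bosons, two of which have large and opposite momenta. The time integral in \eqref{eq:correctors} then oscillates, and its boundary terms can be computed.

\begin{proof}
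Let $J$ be the closed interval between $0$ and $t$. We use the bilinear pairing $(f,f')=\int ff'\dd x$, for which $R$ and $\jp p^{-2}$ are symmetric. For a function $u$ we write $\widetilde u=u-(\psi,u\psi)$.

\smallskip
\emph{Step 1: Linearized waves.} For $\alpha,\beta\in L^2$ and $s\in J$, set
\[
b=\int\big(\alpha(k)a_k+\beta(k)a_k^*\big)\dd k,\qquad u(x)=\int\Big(\alpha(k)\bG_{\infty,s}(x,k)-\beta(k)\overline{\bG_{\infty,s}(x,k)}\Big)\dd k .
\]
By Sobolev's inequality, $\|u\|_{L^3}\lesssim\|\alpha\|_{L^2}+\|\beta\|_{L^2}$. The commutator $[b,F_\Lambda(s)]$ is multiplication by $\widetilde u_\Lambda$, where $u_\Lambda$ is the same integral restricted to $|k|\le\Lambda$, and $u_\Lambda\to u$ in $L^3$. Letting $\Lambda\to\infty$, we obtain on $\cD$
\[
[\KK^{(2)}(s),b]=2\iint w(x)\Big(\overline{\bG_{\infty,s}(x,k)}\,a_k+\bG_{\infty,s}(x,k)\,a_k^*\Big)\dd x\dd k,\qquad w=\psi\,R(u\psi).
\]
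Thus $i\dot b=[\KK^{(2)},b]$ is a linear differential equation for $(\alpha,\beta)$ in $L^2\oplus L^2$. Its coefficient is strongly continuous and bounded, since \eqref{eq:sobolev} gives
\begin{equation}\label{eq:ode}
\|\dot\alpha\|_{L^2}+\|\dot\beta\|_{L^2}\lesssim\|w\|_{L^{3/2}}\lesssim\|R(u\psi)\|_{L^2}\lesssim\|u\psi\|_{H^{-2}}\lesssim\|u\|_{L^3}.
\end{equation}
For the solution with $b(0)=a(f)$, the operator $\VV(s)^*b(s)\VV(s)$ has vanishing derivative on $\cD$. Hence $b(s)=\VV(s)a(f)\VV(s)^*$.

By the choice of $f$, we can prescribe for $u(0)$ any function with Fourier transform in $C_c^\infty$. The free wave $v(s)=e^{is|p|}u(0)$ corresponds to the constant coefficients $(\overline f,0)$, so $\|u-v\|_{L^3}\lesssim\|\alpha-\overline f\|_{L^2}+\|\beta\|_{L^2}$. By \eqref{eq:product}, $\|u\psi\|_{H^{-2}}\lesssim\|v\|_{H^{-2}}+\|u-v\|_{L^3}$. Therefore \eqref{eq:ode} and Gr\"onwall's inequality yield
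\begin{equation}\label{eq:free}
\sup_{s\in J}\|u(s)-v(s)\|_{L^3}\lesssim\|u(0)\|_{H^{-2}} .
\end{equation}

\emph{Step 2: The three-boson component.} Take three such solutions $b_j,u_j$ with data $f_j$. The triple commutator $[b_1,[b_2,[b_3,\KK^{(3)}(s)]]]$ is the number
\[
\mathfrak t_s(u_1,u_2,u_3)=\sum_{\pi\in S_3}\big(R(u_{\pi(1)}\psi),\ \widetilde u_{\pi(2)}R(u_{\pi(3)}\psi)\big).
\]
This is immediate at finite $\Lambda$, and it passes to the limit by the bound
\begin{equation}\label{eq:trilinear}
|\mathfrak t_s(u_1,u_2,u_3)|\lesssim\min\big\{\|u_1\|_{L^3},\|u_1\|_{H^{-2}}\big\}\,\|u_2\|_{L^3}\|u_3\|_{L^3}.
\end{equation}
To prove \eqref{eq:trilinear}, note that the map $f\mapsto R(uf)$ on $H^2$ has norm $\lesssim\|u\|_{L^3}$. Hence $\mathfrak t_s$ is a sum of pairings of $u_1$ with products of two $H^2$-functions, and such products lie in $H^2\cap L^{3/2}$. Since $b_j(s)\eta_s=0$, we conclude that
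\begin{equation}\label{eq:three}
\big\langle a^*(f_1)a^*(f_2)a^*(f_3)\Omega,\ \VV(t)^*\zeta_t\big\rangle=-i\int_0^t\mathfrak t_s(u_1,u_2,u_3)\dd s .
\end{equation}

\emph{Step 3: High frequencies.} Fix a real function $\theta\ne0$ with $\widehat\theta\in C_c^\infty$, and let $\mathbf e=(1,0,0)$. For large $\lambda$ we choose
\[
u_1(0)=e^{i\lambda x_1}\theta,\qquad u_2(0)=e^{-i\lambda x_1}\theta,\qquad u_3(0)=\theta^2 .
\]
The free waves belonging to $u_1$ and $u_2$ are
\[
v_\pm(s)=e^{i\lambda s}e^{\pm i\lambda x_1}\theta^\lambda_\pm(s),\qquad \theta^\lambda_\pm(s)=e^{is(|p\pm\lambda\mathbf e|-\lambda)}\theta .
\]
As $\lambda\to\infty$, we have $\theta^\lambda_\pm\to\theta_\pm:=e^{\pm isp_1}\theta$ in $C^1(J;H^2)$. Also, $\|v_\pm\|_{H^{-r}}\lesssim\lambda^{-r}$ for $r\ge0$. All error terms below are uniform in $s\in J$. By \eqref{eq:free}, \eqref{eq:trilinear} and the symmetry of $\mathfrak t_s$,
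\[
\mathfrak t_s(u_1,u_2,u_3)=\mathfrak t_s(v_+,v_-,u_3)+\mathcal O(\lambda^{-4}).
\]

The function $\varrho=R(u_3\psi)$ does not depend on $\lambda$ and is continuous in $H^2$. The formula for $u$ in Step 1 shows that $\dot u_3$ is continuous in $L^3+H^{-1/2}$. So multiplication by $u_3$ is $C^1$ as a map from $H^1$ to $H^{-1}$, and $\varrho\in C^1(J;H^1)$ by Lemma \ref{lem:particle}. In terms of $\varrho$,
\begin{equation}\label{eq:split}
\tfrac12\,\mathfrak t_s(v_+,v_-,u_3)=\sum_\pm\big(R(v_\pm\psi),\widetilde v_\mp\varrho\big)+\big(R(v_+\psi),\widetilde u_3R(v_-\psi)\big).
\end{equation}

Let $y$ and $y'$ be any two of the functions $R(v_\pm\psi)$, $P(v_\pm\psi)$ and $\jp p^{-2}(v_\pm\varrho)$. By \eqref{eq:product}, Lemma \ref{lem:particle}(ii) and the embedding $H^{1/2}\subset L^3$,
\[
\|y\|_{L^2}\lesssim\lambda^{-2},\qquad \|y\|_{L^3}\lesssim\lambda^{-3/2}.
\]
Both $U$ and $\widetilde u_3$ are continuous curves in $L^3$ plus constants. They can therefore be split, uniformly in $s$, into a bounded function and a function of arbitrarily small $L^3$-norm. By H\"older's inequality,
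\[
|(y,y')|+|(y,Uy')|+|(y,\widetilde u_3y')|=o(\lambda^{-3}).
\]
Thus the last term in \eqref{eq:split} is $o(\lambda^{-3})$. In the sum we may replace $\widetilde v_\mp$ by $v_\mp$, at a cost $\mathcal O(\lambda^{-4})$, because $(\psi,v_\mp\psi)=\mathcal O(\lambda^{-2})$. By \eqref{eq:resolvent}, we may then replace $R$ by $\jp p^{-2}$ at a cost $o(\lambda^{-3})$. The result is
\begin{equation}\label{eq:asymptotic}
\mathfrak t_s(u_1,u_2,u_3)=\frac{2e^{2i\lambda s}}{\lambda^2}\,q_\lambda(s)+o(\lambda^{-3}),\qquad q_\lambda=\sum_\pm\Big(\frac{\lambda^2}{\jp{p\pm\lambda\mathbf e}^2}\,(\theta^\lambda_\pm\psi),\ \theta^\lambda_\mp\varrho\Big).
\end{equation}

\emph{Step 4: The boundary terms.} The multipliers $\lambda^2\jp{p\pm\lambda\mathbf e}^{-2}$ are bounded by $2\jp p^2$ and tend to one pointwise. Hence they converge strongly to the identity as maps from $H^1$ to $H^{-1}$. Moreover, $\theta^\lambda_\pm\psi$ and $\theta^\lambda_\mp\varrho$ converge in $C^1(J;H^1)$. It follows that $q_\lambda\to q$ in $C^1(J)$, where $q=2\int\theta_+\theta_-\psi\varrho\dd x$. We integrate \eqref{eq:asymptotic} by parts and apply the Riemann--Lebesgue lemma:
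\begin{equation}\label{eq:boundary}
\lambda^3\int_0^t\mathfrak t_s(u_1,u_2,u_3)\dd s=-i\big(e^{2i\lambda t}q(t)-q(0)\big)+o(1).
\end{equation}
Since $\psi_0>0$ and $\theta^2$ is not constant, $Q_0(\theta^2\psi_0)\ne0$. Therefore
\[
q(0)=2\big\langle\theta^2\psi_0,R_0(\theta^2\psi_0)\big\rangle>0 .
\]

Suppose that $\zeta_t=0$. By \eqref{eq:three}, the left side of \eqref{eq:boundary} vanishes for all $\lambda$. As $t\ne0$, the factor $e^{2i\lambda t}$ takes both values $\pm1$ for arbitrarily large $\lambda$. This forces $q(0)=q(t)$ and $q(0)=-q(t)$, which contradicts $q(0)>0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Since $P_0\chi_0=0$, it follows from \eqref{eq:P} that
\begin{equation}\label{eq:weak}
\lim_{\ve\to0}\big\langle\psi_t\otimes\zeta,\ \UU^\ve(t)\chi_0\big\rangle=0\qquad\text{for all }t\in I,\ \zeta\in\mathcal F .
\end{equation}
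As $P_t\chi_t=0$, Theorem \ref{thm:expansion} gives $\ve^{-1}\langle\psi_t\otimes\zeta_t,\delta^\ve(t)\rangle\to\|\zeta_t\|^2$. Part (i) now follows from the Cauchy--Schwarz inequality and Proposition \ref{prop:cubic}.

For (ii), we observe that the functions $t\mapsto\UU^\ve(t)\chi_0$ converge weakly to zero in $L^2(J;\HH)$. For the $P$-component of a test function, this follows from \eqref{eq:weak} and dominated convergence. For the $Q$-component it follows from Lemma \ref{lem:Q}, after extension by zero to an interval containing the origin. The squared norm of these functions is $|J|\,\|\chi_0\|^2$. Inserting \eqref{eq:expansion} and expanding the square, we obtain \eqref{eq:mean}.

Finally, $\chi_0$ is the one-boson vector with kernel $-|k|^{-1/2}R_0\,e^{-ikx}\psi_0$. This kernel is nonzero for every $k\ne0$, because $e^{-ikx}\psi_0$ is then not a multiple of $\psi_0$.
\end{proof}

\end{document}
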